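\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Comod}{\mathrm{Comod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Nilpotence and comonadicity for discrete $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
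Torii described modules in $k$-local discrete $G$-spectra as comodules,
assuming that the profinite group $G$ has finite virtual cohomological
dimension and that $L_k$ has a special form. In this paper we give a
necessary and sufficient condition for this description, for every
spectrum $k$ and every countably based $G$. It follows that the
hypothesis on $k$ is superfluous, and that such a group admits the
description for all $k$ exactly when it has finite virtual
cohomological dimension. For $k=K(n)$ and $k=T(n)$ we give a necessary
and sufficient condition for arbitrary $G$, and show that some groups
of infinite virtual cohomological dimension satisfy it.
\end{abstract}

\maketitle

\section{Introduction}

Profinite groups enter stable homotopy theory through the action of the
Morava stabilizer group on Morava $E$-theory.
Rognes~\cite{Rognes} interpreted this action as a Galois extension, and
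Davis~\cite{Davis} and Behrens-Davis~\cite{BD} studied such extensions
by means of discrete $G$-spectra. A descent datum along a Galois
extension can be described in two ways, as a module with a semilinear
group action or as a comodule. The two descriptions agree in algebra.
For spectra their comparison involves infinite limits, and it has been
carried out under finiteness hypotheses.

Let $G$ be a profinite group and $k$ a spectrum. We write $\Sp(G)_k$ for
the quasi-category of $k$-local discrete $G$-spectra and
$U_k:\Sp(G)_k\to\Sp_k$ for the forgetful functor. Let $A\to B$ be a map
of algebras in discrete $G$-spectra, with trivial action on $A$. We call
it \emph{$k$-admissible} if the canonical map
\[ \Psi: UB\wedge_A UB\longrightarrow U\mathrm{Map}_c(G,UB) \]
is a $k$-local equivalence. In this case Torii~\cite{Torii} constructed
a comparison functor
\[ \Phi:\Mod_B(\Sp(G)_k)\longrightarrow\Comod_{(UB,\Theta)}(\Sp_k), \]
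where $\Theta$ is the comonad $UB\wedge_A(-)$. We say that $(G,k)$
\emph{has descent} if $\Phi$ is an equivalence for every $k$-admissible
map $A\to B$. Torii's theorem \cite[Thm.~1.2]{Torii} states that $(G,k)$
has descent under two hypotheses:
\begin{itemize}
\item[(a)] $G$ has finite virtual cohomological dimension;
\item[(b)] $L_k\simeq L_ML_T$, where $M$ is finite and $L_T$ is smashing.
\end{itemize}
In the sequel~\cite{Torii2} he showed that modules over a discrete model
of Morava $E$-theory give a model of the $K(n)$-local category.

Groups of finite dimension have been studied further since then.
Clausen-Mathew \cite[\S4.1]{CM} related hypercompleteness of sheaves on
finite $G$-sets to nilpotence. The appendix of \cite{BMR} treats groups
of finite virtual cohomological dimension, with coefficients in a
dualizable category. Aoki \cite[\S6]{Aoki} proved descent theorems for
light profinite $1$-types of finite cohomological dimension and for
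finite groups. In the other direction, it is known from examples that
Postnikov towers can diverge in infinite cohomological dimension
\cite{MV,Neeman}. We know of no earlier converse to the descent
theorems. Our aim is to find the exact range in which descent holds.

Let $\iota:I\to S$ be the fiber of the unit
$S\to\mathrm{Map}_c(G,S)$. We call $G$ \emph{virtually $k$-nilpotent} if
every map $F\to k$ from a finite spectrum factors through a map
$g:F\to F'$ of finite spectra such that $g\wedge\iota^{\wedge m}$ is
$k$-locally null on an open subgroup for some $m$. This is a local form
of Mathew's descendability~\cite{Mathew}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro1}
Let $G$ be a countably based profinite group and $k$ an arbitrary
spectrum. The following conditions are equivalent.
\begin{enumerate}
\item $G$ is virtually $k$-nilpotent.
\item $U_k$ exhibits $\Sp(G)_k$ as comonadic over $\Sp_k$.
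\item $(G,k)$ has descent.
\item $\Phi$ is fully faithful for every $k$-admissible map $A\to B$.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Leftrightarrow(3)$ hold for every
profinite group.
\end{theorem}

Next we express the condition through cohomological dimension. Let
$\cP(k)$ be the set of primes $p$ with $k/p\neq0$.

\begin{theorem}[Theorem~\ref{thm:cd}, Corollaries~\ref{cor:vcd} and
\ref{cor:rational}]\label{thm:intro2}
\leavevmode
\begin{enumerate}
\item If $G$ has finite virtual cohomological dimension, then $(G,k)$
has descent for every $k$. Conversely, if $G$ is countably based and
$(G,S)$ has descent, then $G$ has finite virtual cohomological dimension.
\item Let $G$ be countably based and $k$ bounded below. If $k$ is
rationally trivial, then $(G,k)$ has descent if and only if
$\vcd_pG<\infty$ for all $p\in\cP(k)$. Otherwise $(G,k)$ has descent if
and only if $\cd_pH$ is bounded on $\cP(k)$ for some open subgroup $H$.
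\item For fixed $k$, the pair $(G,k)$ has descent for all $G$ if and
only if $k$ is rational. If $k/p\ne0$, descent fails for
$G=\prod_{\mathbb N}\Z_p$.
\end{enumerate}
\end{theorem}

Thus (b) can be dropped, while (a) cannot. The first sentence of (1) is
close to the results of \cite{CM,BMR,Aoki} and may be known to experts.
The main content of these two theorems lies in the converse statements.

Finally, we consider the monochromatic localizations. Here we need no
countability hypothesis, and (a) is no longer necessary. For an open
normal subgroup $N$, let $e_N$ be the map from $S$ to the cofiber of
$\Sigma^\infty_+G/N\to S$.

\begin{theorem}[Theorem~\ref{thm:chromatic},
Proposition~\ref{prop:examples}]\label{thm:intro3}
Let $k$ be $K(n)$ or $T(n)$ with $n\ge1$, and let $M$ be a finite
spectrum of type $n$. For any profinite group $G$, the pair $(G,k)$ has
descent if and only if there is an $m$ such that
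$M\wedge e_N^{\wedge m}$ is $k$-locally null for all $N$.
There is a countably based pro-$p$ group of infinite virtual
cohomological dimension that has descent for $K(n)$ and $T(n)$ for all
$n\geq1$, and for no $E(n)$ with $n\ge1$.
\end{theorem}

We also give an example showing that countability cannot be omitted from
Theorem~\ref{thm:intro1} or from the converse in
Theorem~\ref{thm:intro2}(1). For a general $k$ and a group that is not
countably based, we obtain sufficient conditions and a necessary
condition, but not a characterization.

The paper is organized as follows. In \S\ref{sec:notation} we fix
notation. In \S\ref{sec:prelim} we review discrete $G$-spectra and the
functor $\Phi$, and define virtual nilpotence. In \S\ref{sec:main} we
prove Theorem~\ref{thm:intro1}. In \S\ref{sec:cd} we compare nilpotence
with cohomological dimension. In \S\ref{sec:chromatic} we treat $K(n)$
and $T(n)$ and construct the examples.

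\section{Notation}\label{sec:notation}

The letters $H$ and $N$ stand for open subgroups of $G$, and $N$ is
always normal. We call $G$ countably based if it has only countably many
open subgroups. We write $\cd_p$ for the cohomological $p$-dimension
\cite[I.3]{Serre}, and $\vcd_pG<\infty$ if $\cd_pH<\infty$ for some $H$.
Finite virtual cohomological dimension means that
$\sup_p\cd_pH<\infty$ for some $H$.

We write $S$ for the sphere spectrum, $\map$ for mapping spectra, and
$W^\vee$ for the dual of a dualizable object $W$. Smash powers of objects
and of maps are abbreviated to $W^m$ and $\phi^m$. Algebras are
associative and modules are left modules. We work in quasi-categories
throughout; see \cite[\S\S6.2--6.3]{Torii} for the passage to strict
monoids and modules. References to \cite{Torii} use the numbering of the
version dated September 3, 2016.

\section{Nilpotence in discrete $G$-spectra}\label{sec:prelim}

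In this section we collect the facts that we use and introduce the
nilpotence condition.

\subsection{The quasi-category $\Sp(G)_k$}\label{ss:facts}

The quasi-category $\Sp(G)$ of discrete $G$-spectra is that of
hypercomplete sheaves of spectra on the site of finite discrete
$G$-sets. It is stable and presentably symmetric monoidal. The following
facts are standard; see \cite{Davis}, \cite[\S\S2--3]{BD},
\cite[\S3]{Torii} and \cite[\S\S2 and 4.1]{CM}.

\begin{itemize}
\item[(A)] The forgetful functor $U:\Sp(G)\to\Sp$ is symmetric monoidal
and conservative, and it preserves colimits. Put
$S[G/H]=\Sigma^\infty_+G/H$ and $X^{hH}=\map(S[G/H],X)$. Then
$UX\simeq\colim_NX^{hN}$.

\item[(B)] The object $S[G/H]$ is self-dual. Put $C_H=S[G/H]^\vee$. Maps
$X\to Y$ in $\Sp(H)$ correspond to maps $S[G/H]\wedge X\to Y$, and to
maps $X\to C_H\wedge Y$, in $\Sp(G)$. The right adjoint of $U$ is
$V=\mathrm{Map}_c(G,-)$. With $C=\colim_NC_N$, we have
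$VUX\simeq C\wedge X$ and $UVZ\simeq UC\wedge Z$.

\item[(C)] Restriction along a continuous homomorphism is symmetric
monoidal, preserves colimits and commutes with $U$. So does the
restriction $\Sp(G)\to\Fun(B\Lambda,\Sp)$ along a homomorphism from a
discrete group $\Lambda$. For finite $G$ we have $\Sp(G)\simeq\Fun(BG,\Sp)$.

\item[(D)] The $H\Z$-modules in $\Sp(G)$ form the derived category of
discrete $G$-modules. We identify a module with its Eilenberg-Mac~Lane
spectrum. If there is a $d$ with $H^s(H;\pi_tX)=0$ for all $s>d$, all $t$
and all $H$, then $X\simeq\lim_t\tau_{\le t}X$ \cite[Prop.~2.10]{CM}.
\end{itemize}

We regard $\Sp(G)_k$ as the full subcategory of $\Sp(G)$ of objects that
are local with respect to $k\wedge(-)$. We write $L_k$ for the
localization and put $X\otimes Y=L_k(X\wedge Y)$. Smashing with a
dualizable object preserves local objects. The functors in (C) descend to
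the localizations, and restriction to an open subgroup preserves local
objects. A map in $\Sp(G)$ is \emph{$k$-null on $H$} if its image in
$\Sp(H)_k$ is null, and \emph{$k$-null} if this holds for $H=G$.

For $X\in\Sp(G)_k$ we have $U_kX=L_kUX$; the spectrum $UX$ itself need not
be local. The functor $V$ preserves local objects, and by (B) it
preserves $k$-local equivalences. Hence it restricts to the right adjoint
$V_k$ of $U_k$, and $V_kU_kX\simeq C\otimes X$.

\subsection{Ghosts and Euler classes}

Define $\iota$, $\iota_N$ and the Euler class $e_N$ by the cofiber
sequences
\[ I\xrightarrow{\ \iota\ }S\to C,\qquad
   I_N\xrightarrow{\ \iota_N\ }S\to C_N,\qquad
   S[G/N]\to S\xrightarrow{\ e_N\ }Q_N. \]
Then $\iota_N$ is dual to $e_N$, and $I=\colim_NI_N$. If $N'\subset N$,
then $e_N$ factors through $e_{N'}$. By (B), a map $X\to Y$ in $\Sp(G)_k$
is null on $N$ if and only if it factors through $e_N\wedge X$.

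A map $\phi$ in $\Sp(G)_k$ is a \emph{ghost} if $U_k\phi$ is null. The
maps $\iota\otimes X$ and $e_N\otimes X$ are ghosts. In particular,
$L_k\iota^m$ and $L_ke_N^m$ are composites of $m$ ghosts.

\begin{lemma}\label{lem:ghost}
A composite $\phi:X_m\to\cdots\to X_0$ of $m$ ghosts in $\Sp(H)_k$ factors
through $\iota^m\otimes X_0$. Hence, if $g$ is a map of finite spectra
and $g\wedge\iota^m$ is $k$-null on $H$, then $g\wedge\phi$ is null.
\end{lemma}

\begin{proof}
As an $H$-space, $G$ is a finite union of copies of $H$. So for
$Y\in\Sp(H)_k$ the object $C\otimes Y$ is in the image of the functor
$V_k$ of the group $H$. By adjunction, a ghost $X\to Y$ becomes null in
$C\otimes Y$, and so it lifts to $I\otimes Y$. By induction $X_m\to X_1$
lifts to $I^{m-1}\otimes X_1$, and the ghost
$I^{m-1}\otimes X_1\to I^{m-1}\otimes X_0$ lifts to $I^m\otimes X_0$.
\end{proof}

\begin{definition}\label{def:nil}
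Let $f:F\to k$ be a map from a finite spectrum. A \emph{stage} of $f$ is
a map $g:F\to F'$ of finite spectra through which $f$ factors up to
homotopy. The group $G$ is \emph{virtually $k$-nilpotent} if every such
$f$ has a stage $g$ such that $g\wedge\iota^m$ is $k$-null on $H$ for
some $m\geq1$ and some $H$.
\end{definition}

\subsection{The comparison functor}\label{ss:comparison}

We use the Barr-Beck-Lurie theorem \cite[Thm.~4.7.3.5]{HA} in the
following form. A conservative left adjoint whose source has all limits
is comonadic if and only if it preserves the totalizations of the
cosimplicial objects that it carries to split ones.

For an algebra $B$ in $\Sp(G)$, the adjunction $(U_k,V_k)$ lifts to
modules. It gives a comonad $\Gamma$ on $\Mod_{UB}(\Sp_k)$ and a functor
\begin{equation}\label{eq:Gamma}
 \Mod_B(\Sp(G)_k)\longrightarrow\Comod_{(UB,\Gamma)}(\Sp_k).
\end{equation}
Let $A\to B$ be a map of algebras with trivial action on $A$. The
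multiplication $UB\wedge_AUB\to UB$ is adjoint to a map
$B\wedge_AUB\to VUB$, and $\Psi$ is its underlying map. If $A\to B$ is
$k$-admissible, then $\Gamma\simeq\Theta$ as comonads, so that
$\Comod_{(UB,\Gamma)}(\Sp_k)\simeq\Comod_{(UB,\Theta)}(\Sp_k)$
\cite[Thm.~6.15]{Torii}. The functor $\Phi$ is the composite of
\eqref{eq:Gamma} with this equivalence. It carries the extension of
scalars functor $\mathrm{Ex}$ on $\Mod_A(\Sp_k)$ to the functor
$\mathrm{Coex}$ into $\Theta$-comodules \cite[\S6.4]{Torii}. These
facts use neither (a) nor (b).

\section{Comonadicity and nilpotence}\label{sec:main}

In this section we prove Theorem~\ref{thm:intro1}. We say that $(G,k)$ is
\emph{complete} if $\lim_j(I^j\otimes X)=0$ for all $X\in\Sp(G)_k$. We
shall show that nilpotence implies descent, that descent implies
completeness, and that completeness implies nilpotence for countably
based groups.

\subsection{Nilpotence implies comonadicity}\label{ss:defect}

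Let $X^\bullet$ be a $U_k$-split cosimplicial object of $\Sp(G)_k$. For
$W\in\Sp(G)$, define $\cD(W)\in\Sp_k$ by the fiber sequence
\begin{equation}\label{eq:defect}
 \cD(W)\longrightarrow U_k\Tot(W\otimes X^\bullet)\longrightarrow
 \Tot U_k(W\otimes X^\bullet).
\end{equation}
The functor $\cD$ is exact and factors through $L_k$. The functor $U_k$
is comonadic if and only if $\cD(S)=0$ for every $X^\bullet$.

The cosimplicial object
$C\otimes W\otimes X^\bullet\simeq V_k(U_kL_kW\otimes U_kX^\bullet)$ is
split, and so $\cD(C\wedge W)=0$. Let $S/I^m$ be the cofiber of $\iota^m$.
It has a finite filtration with quotients $C\wedge I^j$, and therefore
\begin{equation}\label{eq:vanish}
 \cD(W\wedge S/I^m)=0 .
\end{equation}
Smashing with a dualizable object preserves limits. Hence
$\cD(W)\simeq UW\wedge\cD(S)$ naturally for dualizable $W$.

\begin{proposition}\label{prop:suff}
If $G$ is virtually $k$-nilpotent, then $U_k$ is comonadic.
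\end{proposition}

\begin{proof}
Given $f:F\to k$, take $g:F\to F'$, $m$ and $H$ as in
Definition~\ref{def:nil}, and let $\eta:S\to C_H$ be the unit. By (B),
the map $g\wedge\eta:F\to F'\wedge C_H$ becomes $k$-null on
$F\wedge I^m$. So it factors $k$-locally through $F\wedge S/I^m$. By
\eqref{eq:vanish}, the map
$\cD(g\wedge\eta)\simeq g\wedge U\eta\wedge\cD(S)$ is null. Since $U\eta$
has a retraction, $g\wedge\cD(S)$ is null, and so is $f\wedge\cD(S)$.
Every element of $\pi_*(k\wedge\cD(S))$ is in the image of
$f\wedge\cD(S)$ for some $f$. Thus $\cD(S)$ is $k$-acyclic. It is also
$k$-local, so it is zero.
\end{proof}

\subsection{A test extension}

In this subsection we construct a single admissible map that detects any
failure of comonadicity.

\begin{proposition}\label{prop:test}
For every $G$ there is an algebra $B$ in $\Sp(G)$ with the following
properties. The unit $S\to B$ has a retraction in $\Sp(G)$, and the map
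$\Psi$ for $A=B^{hG}\to B$ is an equivalence.
\end{proposition}

\begin{proof}
Put $P_N=S\oplus S[G/N]$ and let $E_N=P_N\wedge P_N^\vee$ be its
endomorphism algebra. Let $B$ be the smash product of all the $E_N$, that
is, the filtered colimit of their finite smash products. The summand $S$
of $P_N$ gives a map $E_N\to S$ under $S$. The smash product of these
maps is a retraction $B\to S$.

The $G$-set $G/N\times G/N$ is a union of copies of $G/N$. Hence
$P_N^\vee\wedge C_N$ is a finite sum of copies of $C_N$, and so it is a
retract of a finite sum of copies of $P_N^\vee$. Smashing with $P_N$, we
see that the $E_N$-module $E_N\wedge C_N$ is a retract of a finite sum of
copies of $E_N$. By extension of scalars, the $B$-module $B\wedge C_N$ is
a retract of a finite sum of copies of $B$.

The counit $B\wedge_AX^{hG}\to X$ is an equivalence for $X=B$, and
therefore for $X=B\wedge C_N$. We have
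$\colim_NB\wedge C_N\simeq VUB$, and by (A)
\[ \colim_N(B\wedge C_N)^{hG}\simeq\colim_NB^{hN}\simeq UB\simeq(VUB)^{hG}. \]
So the counit is also an equivalence for $X=VUB$. This counit is the map
$B\wedge_AUB\to VUB$ adjoint to the multiplication, and its underlying
map is $\Psi$.
\end{proof}

\begin{proposition}\label{prop:descent}
For every $G$ and $k$, the pair $(G,k)$ has descent if and only if $U_k$
is comonadic. If $\Phi$ is fully faithful for the map of
Proposition~\ref{prop:test}, then $(G,k)$ is complete.
\end{proposition}

\begin{proof}
The forgetful functors on $\Mod_B(\Sp(G)_k)$ and $\Mod_{UB}(\Sp_k)$ are
conservative, preserve limits and commute with $U_k$. So if $U_k$ is
comonadic, the Barr-Beck-Lurie theorem shows that \eqref{eq:Gamma} is an
equivalence for every $B$. Hence $(G,k)$ has descent.

Now let $A\to B$ be as in Proposition~\ref{prop:test}. Suppose that
$\Phi$ is an equivalence, and let $X^\bullet$ be as in \S\ref{ss:defect}.
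Then $B\otimes X^\bullet$ is a $U_k$-split cosimplicial $B$-module, so
$\cD(B)=0$. Its retract $\cD(S)$ is zero too, and $U_k$ is comonadic.

Suppose only that $\Phi$ is fully faithful. Then every $B$-module $Y$ is
the totalization of its cobar resolution $(V_kU_k)^{\bullet+1}Y$. Let
$Y_j=B\otimes I^j\otimes X$. The functor $U_k$ carries $Y_{j+1}\to Y_j$
to a null map of $UB$-modules. Hence
\[ \lim_jY_j\simeq\Tot\lim_j(V_kU_k)^{\bullet+1}Y_j=0. \]
The tower $I^j\otimes X$ is a retract of the tower $Y_j$, so its limit is
zero.
\end{proof}

\subsection{Completeness implies nilpotence}

The next lemma is the main step. Completeness allows us to add
infinitely many Euler classes of increasing filtration. The sum is a
single class, so it dies on a single open subgroup and at a single
finite stage of $k$. The idea of comparing a sum with a product in this
way is familiar from Neeman's examples~\cite{Neeman}.

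\begin{lemma}\label{lem:sum}
Suppose that $(G,k)$ is complete. Let $f:F\to k$ be a map from a finite
spectrum, and let $N_1,N_2,\ldots$ be open normal subgroups. Then there
are a stage $g$ of $f$ and an open normal subgroup $H$ such that
$g\wedge e_{N_m}^m$ is $k$-null on $H$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Put $X_m=L_kQ_{N_m}^m$, and let $x_m:S\to X_m$ be given by $e_{N_m}^m$.
By Lemma~\ref{lem:ghost}, $x_m$ lifts to a map
$\tilde x_m:S\to I^m\otimes X_m$. Let $X=\bigoplus_{m\ge1}X_m$ be the
coproduct in $\Sp(G)_k$. We write $Y/I^j$ for $(S/I^j)\otimes Y$.
Completeness says that $Y\simeq\lim_jY/I^j$ for all $Y\in\Sp(G)_k$.

For $j\ge1$, let $T_m^j$ be the cofiber of
$I^{\max(j,m)}\otimes X_m\to I^m\otimes X_m$. There are maps of towers
in $j$
\[ I^m\otimes X_m\longrightarrow T_m^j\longrightarrow X_m/I^j, \]
where the first tower is constant and the composite is the canonical
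map. Since $T_m^j=0$ for $m\ge j$, the map
$\bigoplus_mT_m^j\to\prod_mT_m^j$ is an equivalence of towers. So the
$\tilde x_m$ define a map of towers
\[ S\longrightarrow\prod_mT_m^j\simeq\bigoplus_mT_m^j
   \longrightarrow\bigoplus_mX_m/I^j\simeq X/I^j. \]
In the limit we obtain a map $x:S\to X$, whose composite with the
projection to $X_m\simeq\lim_jX_m/I^j$ is $x_m$.

All $T_m^1$ are zero, so the composite of $x$ with
$X\to X/I\simeq V_kU_kX$ is null. By adjunction $S\to UX\to L_kUX$ is
null. Hence $f\wedge Ux:F\to k\wedge UX$ is null. Write $k$ as a filtered
colimit of finite spectra $F'$ under $F$. By (A),
\[ k\wedge UX\simeq\colim_{F',\,N}\,(F'\wedge X)^{hN}. \]
Since $F$ is compact, there are a stage $g:F\to F'$ and an open normal
subgroup $H$ such that $g\wedge x$ is null on $H$. Projecting to the
$X_m$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:diag}
Suppose that $(G,k)$ is complete, and let $f:F\to k$ be a map from a
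finite spectrum.
\begin{enumerate}
\item There are a stage $g$ of $f$ and integers $m,d$ such that, for
every $N$, the map $g\wedge e_N^m$ is $k$-null on some open normal
subgroup of index at most $d$.
\item If $G$ is countably based, there are a stage $g$ of $f$, an integer
$m$ and an open normal subgroup $H$ such that $g\wedge e_N^m$ is $k$-null
on $H$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many homotopy types of finite spectra, and countably
many homotopy classes of maps between two of them. So $f$ has countably
many stages up to isomorphism.

For (2), list all pairs of a stage and an open normal subgroup as
$(g_m,H_m)_{m\ge1}$, allowing repetitions. If (2) fails, then for each
$m$ there is an $N_m$ such that $g_m\wedge e_{N_m}^m$ is not $k$-null on
$H_m$. The pair given by Lemma~\ref{lem:sum} for this sequence is
$(g_m,H_m)$ for some $m$, which is a contradiction.

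For (1), list all pairs $(g_m,d_m)$ of a stage and a positive integer.
If (1) fails, choose $N_m$ so that $g_m\wedge e_{N_m}^m$ is $k$-null on no
open normal subgroup of index at most $d_m$. This again contradicts
Lemma~\ref{lem:sum}.
\end{proof}

To pass from the $\iota_N$ to $\iota$, we adapt an argument of
Bhatt-Scholze \cite[Lem.~11.22]{BS}.

\begin{proposition}\label{prop:nec}
If $G$ is countably based and $(G,k)$ is complete, then $G$ is virtually
$k$-nilpotent.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:diag}(2) to $f:F\to k$ to get $g:F\to F'$, $m$ and
$H$. Write $f=f'g$, and apply the lemma to $f'$ to get $g':F'\to F''$,
$m'$ and $H'$. We work in $\Sp(H\cap H')_k$. By duality,
$g\wedge\iota_N^m$ and $g'\wedge\iota_N^{m'}$ are null for all $N$.

Choose a cofinal decreasing sequence $N_j$. Put $Y_j=F\otimes I_{N_j}^m$
and $Z_j=L_kI_{N_j}^{m'}$, with colimits $Y=F\otimes I^m$ and
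$Z=L_kI^{m'}$. Let $\partial:Y\to\Sigma\bigoplus_jY_j$ be the boundary map
of the telescope. The map $g\wedge\iota^m$ is null on each $Y_j$, so it
equals $u\partial$ for some $u=(u_j):\Sigma\bigoplus_jY_j\to L_kF'$. Hence
\[ g'g\wedge\iota^{m+m'}
   \simeq(g'\wedge\iota^{m'})\circ(u\otimes Z)\circ(\partial\otimes Z). \]
The map of sequences $Y_j\otimes Z_j\to Y_j\otimes Z$ induces an
equivalence on colimits. By naturality of the telescope,
$\partial\otimes Z$ factors through $\Sigma\bigoplus_jY_j\otimes Z_j$. On
the $j$th summand, the remaining composite is
\[ \Sigma Y_j\otimes Z_j\xrightarrow{\ u_j\otimes Z_j\ }F'\otimes Z_j
   \xrightarrow{\ g'\wedge\iota_{N_j}^{m'}\ }L_kF'', \]
which is null. So $g'g\wedge\iota^{m+m'}$ is $k$-null on $H\cap H'$, and
$g'g$ is a stage of $f$.
\end{proof}

\subsection{The criterion}

Combining Propositions~\ref{prop:suff}, \ref{prop:descent} and
\ref{prop:nec}, we obtain the following theorem.

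\begin{theorem}\label{thm:main}
For a profinite group $G$ and a spectrum $k$, consider the conditions:
\begin{enumerate}
\item $G$ is virtually $k$-nilpotent;
\item $U_k:\Sp(G)_k\to\Sp_k$ is comonadic;
\item $(G,k)$ has descent;
\item $\Phi$ is fully faithful for every $k$-admissible map $A\to B$;
\item $(G,k)$ is complete.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5)$.
If $G$ is countably based, all five conditions are equivalent.
\end{theorem}

A $k$-local $G$-Galois extension $A\to B=\colim B_\alpha$ is
$k$-admissible, because $\Psi$ is the filtered colimit of the $k$-local
equivalences $B_\alpha\wedge_AB_\alpha\to\mathrm{Map}(G_\alpha,B_\alpha)$;
see the proof of \cite[Lem.~7.2]{Torii}. So the next corollary extends
\cite[Cor.~6.17 and Thm.~7.3]{Torii}.

\begin{corollary}
If $G$ is virtually $k$-nilpotent and $A\to B$ is $k$-admissible, then
$\Phi$ is an equivalence that identifies $\mathrm{Ex}$ with
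$\mathrm{Coex}$. In particular, for every $X\in\Mod_A(\Sp_k)$ we have
\[ \bigl(L_k(B\wedge_AX)\bigr)^{hG}\simeq
   \Tot L_k\bigl((UB)^{\wedge_A\bullet+1}\wedge_AX\bigr). \]
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and
\S\ref{ss:comparison}. The two sides of the formula are the composites of
$\mathrm{Ex}$ and $\mathrm{Coex}$ with their right adjoints
\cite[\S\S4.3 and 5.2]{Torii}.
\end{proof}

\section{Cohomological dimension}\label{sec:cd}

In this section we prove Theorem~\ref{thm:intro2}.

\subsection{Nilpotence and cohomological dimension}

For a set $\cP$ of primes, let $S_\cP$ and $\Z_\cP$ be obtained from $S$
and $\Z$ by inverting the primes outside $\cP$.

\begin{lemma}\label{lem:cd}
If $\cd_pH\le d$ for all $p\in\cP$, then the composite
$I^{d+3}\to S\to S_\cP$ is null in $\Sp(H)$.
\end{lemma}

\begin{proof}
Let $J$ be a discrete $\Z_\cP[H]$-module. Then $H^s(H';J)=0$ for $s>d+1$
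and all open $H'\subset H$ \cite[I.3.2--3.3]{Serre}. We compute $\Ext$ in
discrete $H$-modules. If $\Lambda$ is a discrete $H$-module that is free
of finite rank over $\Z$, then
$\Ext^s(\Lambda,J)=H^s(H;\mathrm{Hom}(\Lambda,J))$. A finitely generated
discrete module $J'$ is the cokernel of an injection between two such
modules. So $\Ext^s(J',J)=0$ for $s>d+2$. By Baer's criterion, $J$ has
injective dimension at most $d+2$.

Let $m=d+3$. We have $H\Z\wedge I^m\simeq\Sigma^{-m}\bar C^{\otimes m}$,
where $\bar C$ is the torsion-free module $\mathrm{Map}_c(G,\Z)/\Z$.
Thus, in $\Sp(H)$,
\[ \pi_0\map(I^m,\Sigma^t\pi_tS_\cP)
   =\Ext^{m+t}(\bar C^{\otimes m},\pi_tS_\cP)=0\qquad(t\ge0). \]
So the groups $\pi_0\map(I^m,\tau_{\le t}S_\cP)$ vanish, and the groups
$\pi_1\map(I^m,\tau_{\le t}S_\cP)$ form a surjective tower. By (D) and
the Milnor sequence, $\pi_0\map(I^m,S_\cP)=0$.
\end{proof}

\begin{lemma}\label{lem:cdconverse}
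Let $g:F\to F'$ be a map of finite spectra such that $g\wedge\iota^m$ is
$k$-null on $H$. If $H_*(k;\F_p)\ne0$ and $H_*(g;\F_p)\neq0$, then
$\cd_pH<m$.
\end{lemma}

\begin{proof}
A suspension of $H\F_p$ is a retract of $k\wedge H\F_p$. So $k$-acyclic
objects are $H\F_p$-acyclic, and every $H\F_p$-module in $\Sp(H)$ is
$k$-local. Let $J$ be a discrete $\F_p[H]$-module and $c\in H^m(H;J)$.
Then $c$ is a Yoneda product of $m$ extensions of discrete
$\F_p[H]$-modules, and each of them splits over $\F_p$. So
$c:H\F_p\to\Sigma^mJ$ is a composite of $m$ ghosts. By
Lemma~\ref{lem:ghost}, the map $g\wedge c$ is null. Restricting along
$S\to H\F_p$, we find that
\[ H_*(g;\F_p)\otimes c=0\quad\text{in}\quad
   \mathrm{Hom}(H_*(F;\F_p),H_*(F';\F_p))\otimes H^m(H;J). \]
Hence $c=0$.
\end{proof}

\begin{theorem}\label{thm:cd}
Consider the following condition on $(G,k)$.
\begin{itemize}
\item[$(*)$] If $k$ is rationally trivial, then $\vcd_pG<\infty$ for all
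$p\in\cP(k)$. Otherwise, there are $H$ and $d$ with $\cd_pH\le d$ for all
$p\in\cP(k)$.
\end{itemize}
If $(*)$ holds, then $G$ is virtually $k$-nilpotent. The converse holds
if $H_*(k;\F_p)\ne0$ for all $p\in\cP(k)$, and in particular if $k$ is
bounded below. For such $k$ and countably based $G$, condition $(*)$ is
therefore equivalent to descent.
\end{theorem}

\begin{proof}
Put $\cP=\cP(k)$. The primes outside $\cP$ act invertibly on $k$, so
$S\to S_\cP$ is a $k$-local equivalence. Assume $(*)$. If $k$ is not
rationally trivial, then $\iota^{d+3}$ is $k$-null on $H$ by
Lemma~\ref{lem:cd}, and we may take $g$ to be the identity.

If $k$ is rationally trivial, then a map $f:F\to k$ is killed by an
integer $r\geq1$ whose set $\cP'$ of prime factors is contained in $\cP$.
So $g:F\to F/r$ is a stage of $f$. Choose $H$ and $d$ with $\cd_pH\le d$
for all $p\in\cP'$. Since $F/r\simeq F/r\wedge S_{\cP'}$,
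Lemma~\ref{lem:cd} shows that $g\wedge\iota^{d+3}$ is null on $H$.

For the converse, let $p\in\cP$ and choose $f:F\to k$ that is nonzero on
mod $p$ homology. Every stage of $f$ has the same property, so
$\vcd_pG<\infty$ by Lemma~\ref{lem:cdconverse}. If $k$ is not rationally
trivial, choose also $f:\Sigma^jS\to k$ of infinite order, and take $g$,
$m$ and $H$ as in Definition~\ref{def:nil}. The Hurewicz image of $g$ has
infinite order in a finitely generated group, so it is nonzero mod $p$
for almost all $p$. Hence $\cd_pH<m$ for almost all $p\in\cP$. Shrinking
$H$ to deal with the remaining primes, we obtain $(*)$.

Finally, let $k$ be bounded below with $k/p\ne0$. The lowest nonzero
homotopy group of $k/p$ is killed by $p^2$, so $H_*(k;\F_p)\ne0$ by the
Hurewicz theorem.
\end{proof}

\begin{corollary}\label{cor:vcd}
If $G$ has finite virtual cohomological dimension, then $(G,k)$ has
descent for every $k$. If $G$ is countably based and $(G,S)$ has descent,
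then $G$ has finite virtual cohomological dimension.
\end{corollary}

\begin{proof}
Finite virtual cohomological dimension implies $(*)$ for every $k$, and
it is the same as $(*)$ for $k=S$.
\end{proof}

\subsection{Failure of descent}

In this subsection we show that no localization with $\cP(k)\neq\emptyset$
has descent for all groups.

\begin{proposition}\label{prop:torus}
If $k/p\ne0$, then $G=\prod_{\mathbb N}\Z_p$ is not virtually
$k$-nilpotent.
\end{proposition}

\begin{proof}
Let $X=S/p$ and $E=X^\vee\wedge X$, with trivial actions. The spectrum $E$
is bounded below and its homotopy groups are finite $p$-groups. The
groups $\Z_p$ and $\Z$ have the same cohomology with such coefficients.
By (D), restriction gives an equivalence
$E^{h\Z_p}\simeq E^{h\Z}=\map(S^1_+,E)$. So there is a map
$\zeta:X\to\Sigma X$ in $\Sp(\Z_p)$ whose restriction to $\Z$ is the smash
product of $X$ with the collapse $S^1_+\to S^1$. The map $U\zeta$ is null.
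Let $\zeta_i$ be the restriction of $\zeta$ along the $i$th projection
$G\to\Z_p$.

Suppose that $g:F\to F'$ is a map of finite spectra and that
$g\wedge\iota^m$ is $k$-null on $H$. For some $a$, the subgroup $H$
contains the factors with indices $a+1,\ldots,a+m$. By
Lemma~\ref{lem:ghost}, the map $g\wedge(\zeta_{a+m}\cdots\zeta_{a+1})$ is
$k$-null on $H$. Restrict it to the subgroup $\Z^m$ of the product of
these factors. We obtain a null map
\[ (S^1)^{\times m}_+\wedge F\wedge X\longrightarrow\Sigma^mL_k(F'\wedge X). \]
Up to sign, this is the smash product of $g\wedge X$ with the collapse of
the torus onto its top cell. The collapse has a stable section, so
$g\wedge L_kX$ is null.

If $G$ were virtually $k$-nilpotent, then $f\wedge L_kX$ would be null for
every map $f:F\to k$ from a finite spectrum. This would give
$k/p\simeq k\wedge L_kX=0$.
\end{proof}

\begin{corollary}\label{cor:rational}
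The pair $(G,k)$ has descent for every profinite group $G$ if and only if
$k$ is rational.
\end{corollary}

\begin{proof}
The spectrum $k$ is rational if and only if $\cP(k)$ is empty, and then
$(*)$ always holds. Otherwise we apply Proposition~\ref{prop:torus} and
Theorem~\ref{thm:main}.
\end{proof}

\section{The $K(n)$-local and $T(n)$-local categories}\label{sec:chromatic}

In this section we assume that $L_k\simeq L_ML_T$ as in (b), and $G$ is
arbitrary. Descent depends only on the Bousfield class of $k$, so we may
take $k=M\wedge L_TS$. The canonical map $f_0:M\to k$ is a $k$-local
equivalence. Hence $L_kg$ has a retraction for every stage $g$ of $f_0$.

\subsection{A second criterion for descent}

Under (b) it is enough to control countably many Euler classes at a time.

\begin{proposition}\label{prop:second}
Suppose that there is an $m$ with the following property. For every
countable set $\mathcal N$ of open normal subgroups, there is an $H$ on
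which $M\wedge e_N^m$ is $k$-null for all $N\in\mathcal N$. Then $(G,k)$
has descent.
\end{proposition}

\begin{proof}
For $X\in\Sp(G)_k$ put $[X]_H=\pi_*(M^\vee\wedge X)^{hH}$. This is the
graded group of maps $M\to X$ in $\Sp(H)$. Each $X^{hN}$ is $k$-local and
hence $T$-local. Since $L_T$ is smashing, $UX$ is $T$-local. So
$M^\vee\wedge UX$ is both $T$-local and $M$-local, and hence $k$-local.
Therefore
\begin{equation}\label{eq:stalk}
 [M,U_kX]_*\cong\colim_H\,[X]_H.
\end{equation}

First, let $X_r\to\cdots\to X_0$ be ghosts and let $x:M\to X_r$ be a map.
We claim that the composite $M\to X_0$ factors through $M\wedge e_N^r$ for
some $N$. This is trivial for $r=0$. For $r>0$, the composite
$M\to X_{r-1}$ is null on some $N_1$ by \eqref{eq:stalk}. So it extends
over $M\wedge Q_{N_1}$. The extension is adjoint to a map
$M\to I_{N_1}\wedge X_{r-1}$, and we apply the induction hypothesis to
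the ghosts $I_{N_1}\wedge X_{r-1}\to\cdots\to I_{N_1}\wedge X_0$. It
follows that $M\to X_0$ factors through
$M\wedge e_{N_2}^{r-1}\wedge e_{N_1}$ for some $N_2$. We take
$N=N_1\cap N_2$.

Since $[X]_H=[C_H\wedge X]_G$, the claim and the hypothesis have the
following consequence.
\begin{itemize}
\item[$(\dagger)$] Fix $H$, and let $x_b\in[X_b]_H$ be countably many
classes, each in the image of a composite of $m$ ghosts in $\Sp(G)_k$.
Then all the $x_b$ vanish on one open subgroup of $H$.
\end{itemize}

Next, let $X^\bullet$ be $U_k$-split. Put $T_s=\Tot_sX^\bullet$ and
\[ Y_j=\Tot(I^j\otimes X^\bullet)\simeq\lim_s(I^j\otimes T_s). \]
We show that $[M,U_kY_{j+2m}]_*\to[M,U_kY_j]_*$ is zero. Let
$y\in[Y_{j+2m}]_H$, with image $y'\in[Y_{j+m}]_H$. By $(\dagger)$, the
images of $y'$ in the groups $[I^{j+m}\otimes T_s]_H$ all vanish on some
$H'$. So the restriction of $y'$ to $H'$ lies in the term
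$\lim^1_s[I^{j+m}\otimes T_s]_{H'}$ of the Milnor sequence. Represent it
by a sequence $(z_s)$. By $(\dagger)$ again, the images of the $z_s$ in
$[I^j\otimes T_s]_{H'}$ all vanish on some $H''$. Thus $y$ maps to zero
in $[Y_j]_{H''}$, as required.

Finally, consider the fiber sequences $\cD(I^j)\to U_kY_j\to Z_j$ of
\eqref{eq:defect}. The maps $\cD(I^{j+1})\to\cD(I^j)$ are equivalences,
because $\cD(C\wedge I^j)=0$. The maps $Z_{j+1}\to Z_j$ are null, because
$U\iota$ is null. Let $\delta\in[M,\cD(I^{2m+1})]_*$. Its image in
$[M,\cD(I)]_*$ maps to zero in $[M,U_kY_1]_*$, so it comes from
$[M,\Sigma^{-1}Z_1]_*$. Hence $\delta$ maps to zero in $[M,\cD(S)]_*$. It
follows that $M^\vee\wedge\cD(S)=0$, and so $M\wedge\cD(S)=0$. Since
$\cD(S)$ is $M$-local, it is zero. Now Proposition~\ref{prop:descent}
applies.
\end{proof}

\subsection{Monochromatic localizations}

Let $n\ge1$, and let $M$ be a finite spectrum of type $n$ at $p$. Then
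$L_{K(n)}\simeq L_ML_n$ and $L_{T(n)}\simeq L_ML_n^f$ satisfy (b). We use
Kuhn's theorem \cite[Thm.~1.5]{Kuhn}, which says that the Tate
construction $(L_{T(n)}S)^{t\bar G}$ is $T(n)$-acyclic for every finite
group $\bar G$. The following consequence is standard in the nilpotence
theory of \cite{MNN}.

\begin{lemma}\label{lem:tate}
For each $d$ there is an $r$ such that $M\wedge e_N^r$ is $T(n)$-null, and
hence $K(n)$-null, whenever $[G:N]\le d$.
\end{lemma}

\begin{proof}
There are finitely many groups of order at most $d$. By (C) we may
therefore assume that $G$ is a fixed finite group and that $N$ is
trivial. Put $Q=Q_N$ and $R=M^\vee\wedge L_n^fM$. The spectrum $R$ is
$T(n)$-local, so $R^{tG}$ is $T(n)$-acyclic by Kuhn's theorem. It is also
$T(n)$-local, being the smash product of $M^\vee$ with the $L_n^f$-local
spectrum $(L_n^fM)^{tG}$. Hence $R^{tG}=0$.

The fiber $J_r$ of $e_N^r$ lies in the thick subcategory generated by
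$S[G]$, so the norm map for $R\wedge J_r$ is an equivalence. Also
$\colim_rJ_r\simeq S$. Therefore
$\colim_r(R\wedge Q^r)^{hG}\simeq R^{tG}=0$. So the unit of $R$ becomes
zero in $\pi_0(R\wedge Q^r)^{hG}$ for some $r$. This class is adjoint to
the map $M\to L_{T(n)}(M\wedge Q^r)$ given by $M\wedge e_N^r$.
\end{proof}

\begin{theorem}\label{thm:chromatic}
Let $k$ be $K(n)$ or $T(n)$. For any profinite group $G$, the following
conditions are equivalent.
\begin{enumerate}
\item $(G,k)$ has descent.
\item $(G,k)$ is complete.
\item There are $m$ and $d$ such that each $M\wedge e_N^m$ is $k$-null on
some open normal subgroup of index at most $d$.
\item There is an $m$ such that $M\wedge e_N^m$ is $k$-null for all $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$, and
Lemma~\ref{lem:diag}(1) applied to $f_0$ gives $(2)\Rightarrow(3)$.
Proposition~\ref{prop:second} gives $(4)\Rightarrow(1)$.

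Assume (3), and take $r$ as in Lemma~\ref{lem:tate}. For each $N$, the map
$M\wedge e_N^m$ factors $k$-locally through $M\wedge e_H$ for some open
normal subgroup $H$ of index at most $d$. Replacing one factor $e_N^m$ at
a time, we see that $M\wedge e_N^{mr}$ factors $k$-locally through
$M\wedge e_H^r$, which is $k$-null. This proves (4).
\end{proof}

\subsection{Examples}

In this subsection we construct groups of infinite virtual cohomological
dimension for which descent holds.

For a nonempty profinite set $X$, let $\Pi(X)$ be the universal pro-$p$
group with a continuous map $x\mapsto s_x$ from $X$ such that $s_x^p=1$.
Let $\Pi'(X)$ be the kernel of the homomorphism $\Pi(X)\to\Z/p$ that
sends every $s_x$ to $1$. If $X$ is finite, then $\Pi(X)$ is the pro-$p$
completion of a free product of copies of $\Z/p$. The corresponding
kernel in the free product is free by the Kurosh theorem. It is normal of
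index $p$, so its pro-$p$ completion is $\Pi'(X)$. Hence
$H^2(\Pi'(X);\F_p)=0$. In general $\Pi'(X)$ is the limit of these groups
over the finite quotients of $X$, so the same vanishing holds. Thus
$\cd_p\Pi'(X)\le1$.

We give the ordinal interval $[0,\alpha]$ the order topology. For
$\alpha\le\beta$ it is open and closed in $[0,\beta]$. So there is a
surjection $\Pi([0,\beta])\to\Pi([0,\alpha])$ that fixes $s_t$ for
$t\le\alpha$ and kills $s_t$ for $t>\alpha$. For $\lambda=\omega$ or
$\omega_1$, put
\[ G_\lambda=\lim_{\alpha<\lambda}\Pi([0,\alpha]). \]
The group $G_\omega$ is countably based.

\begin{proposition}\label{prop:examples}
The groups $G_\omega$ and $G_{\omega_1}$ have infinite virtual
cohomological dimension.
\begin{enumerate}
\item For every $n\ge1$, the pairs $(G_\omega,K(n))$ and $(G_\omega,T(n))$
have descent, and the pair $(G_\omega,E(n))$ at the prime $p$ does not.
\item The pair $(G_{\omega_1},k)$ has descent for every $k$ satisfying
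{\rm(b)}, and in particular for $k=S$. The group $G_{\omega_1}$ is not
virtually $S$-nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_\alpha$ be the kernel of $G_\lambda\to\Pi([0,\alpha])$. Every open
subgroup contains some $K_\alpha$. So it contains the element $s_t$ of
order $p$ for all large $t<\lambda$, and it has infinite cohomological
dimension.

Let $H_\alpha$ be the preimage of $\Pi'([0,\alpha])$ in $G_\lambda$. It is
normal of index $p$. If $N\supset K_\alpha$, then $e_N$ is restricted from
$\Pi([0,\alpha])$. By Lemmas~\ref{lem:cd} and \ref{lem:ghost} applied to
that group, $e_N^4$ is null on $H_\alpha$.

This verifies condition (3) of Theorem~\ref{thm:chromatic} for
$G_\omega$. For $\lambda=\omega_1$, any countably many open normal
subgroups contain a common $K_\alpha$, so Proposition~\ref{prop:second}
applies. The last assertion of (2) follows from Theorem~\ref{thm:cd}.

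Suppose that $(G_\omega,E(n))$ has descent, and take $k=L_nS$ and $M=S$.
Apply Theorem~\ref{thm:main} to $f_0$. By Lemma~\ref{lem:ghost}, there
are $m$ and $H$ such that every composite of $m$ ghosts in $\Sp(H)_k$ is
null. Choose $s_t\in H$ and a homomorphism $\chi:H\to\Z/p$ with
$\chi(s_t)=1$. Let $\xi$ be a nontrivial complex character of $\Z/p$. The
class $1-\xi\in KU_{(p)}^0(B\Z/p)$ defines a ghost self-map of the
$k$-local spectrum $KU_{(p)}$. Restricting along $\chi$ and then to
$\langle s_t\rangle$, we obtain $(1-\xi)^m=0$. This is impossible, since
by the Atiyah-Segal completion theorem the $p$-complete $K$-theory of
$B\Z/p$ is the reduced ring $\Z_p[\xi]/(\xi^p-1)$.
\end{proof}

\end{document}
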